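\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bM}{\partial_c M}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Negligible boundaries and positivity preservation]{Gradient lines,
negligible boundaries and positivity preservation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

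\begin{abstract}
Let $1<p<+\infty$ and $p'=p/(p-1)$. We prove that on an arbitrary Riemannian
manifold every $L^p$ solution of $(-\Delta+1)u\ge0$ is non-negative, provided that
the curves issuing from the Cauchy boundary are negligible in a sense akin to
extremal length. Pigola, Valtorta and Veronelli obtained this $L^p$-Positivity
Preservation when the ends are $q$-parabolic with $q>2p'$. Our criterion contains
their theorem and settles the critical exponent: $2p'$-parabolicity is not enough,
while parabolicity in the Lorentz space $L^{2p',b}$ is enough exactly when
$b\le 2p/(2p-1)$. It also gives the optimal test
$\int_0 r^{2p-1}\CV(r)^{1-p}dr=+\infty$ on the volume $\CV(r)$ of the
$r$-neighborhood of the Cauchy boundary, with no assumption on curvature or on the
structure of the singularities. On the complement of a closed set $K$ in a complete
manifold, and for all metrics in the same bi-Lipschitz class, the criterion is
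necessary and sufficient, and amounts to the vanishing of the $(2,p')$-capacity
of $K$.

As an application, Schr\"odinger operators with potential $0\le V\in L^2_{loc}$ are
essentially self-adjoint whenever there is a complete conformal metric $\phi^2g$ with
$\nabla\phi\in L^2$. Finally, we exhibit a surface whose Laplacian is essentially
self-adjoint although $L^2$-Positivity Preservation fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Basic notation}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold without boundary, of
dimension $n\ge2$, with volume measure $\mathrm{dv}$ and Laplacian
$\Delta=\operatorname{div}\nabla$. Completeness is not assumed. We write $\overline M$
for the metric completion and $\bM=\overline M\setminus M$ for the \emph{Cauchy
boundary}. If $E$ is a subset or a point of $\overline M$, then
$B_r(E)=\{x\in M:\dist(x,E)<r\}$. We fix $1<p<+\infty$, denote conjugate exponents by
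a prime, and set $u_\pm=\max(\pm u,0)$. Differential inequalities are meant in the
sense of distributions.

We study the \emph{$L^p$-Positivity Preservation}
\begin{equation}\label{PP}\tag{$L^p$-PP}
u\in L^p(M),\quad(-\Delta+1)u\ge0\quad\Longrightarrow\quad u\ge0,
\end{equation}
and the Liouville property
\begin{equation}\label{Sub}\tag{$L^p$-Sub}
0\le u\in L^p(M),\quad\Delta u\ge0\quad\Longrightarrow\quad u\text{ is constant}.
\end{equation}
The Brezis--Kato inequality \cite[Proposition 4.1]{PVV} says that $\Delta u\ge f$, with
$u,f\in L^1_{loc}$, implies $\Delta u_+\ge1_{\{u>0\}}f$. Hence \eqref{PP} holds if and
only if $\Delta u\ge u$ has no solution $0\le u\in L^p(M)$ other than zero. In
particular \eqref{Sub} implies \eqref{PP}.

\subsection{Positivity preservation beyond completeness}

Property \eqref{PP} comes from T. Kato's work on self-adjointness \cite{Ka}.
M. Braverman, O. Milatovic and M. Shubin \cite{BMS} conjectured that it holds for
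$p=2$ on all complete manifolds. The present state of the problem is as follows.
\begin{itemize}
\item S. Pigola, D. Valtorta and G. Veronelli \cite[Theorem 5.1]{PVV} proved
\eqref{Sub} when $M$ has finitely many ends, each $q_j$-parabolic for some
$2p'<q_j\le+\infty$. The case $q_j=+\infty$ gives the conjecture. For an extension of
that case to non-smooth spaces see \cite{GPSV}.
\item For $M=N\setminus K$, with $N$ complete and $K$ compact, \cite{PVV} also covers
the critical bound $\vol B_r(K)\le Cr^{2p'}$. A. Bisterzo and G. Veronelli \cite{BV}
combined bounds of this type with potentials that blow up at $K$.
\item A. Bisterzo, S. Lincastri and G. Veronelli \cite{BLV} recently allowed $K$ to be
closed, with a locally finite generalized $(n-2p')$-dimensional Hausdorff measure. They
also showed that \eqref{PP} and \eqref{Sub} are equivalent.
\item M. Hinz, J. Masamune and K. Suzuki \cite{HMS} described $L^p$-uniqueness of the
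Laplacian on $N\setminus K$ in terms of second order capacities. This concerns
solutions rather than subsolutions.
\end{itemize}
Thus the positivity results that reach the critical exponent $2p'$ are stated for
metrics which extend smoothly across the singular set, and they give sufficient
conditions only. We give a criterion that applies to every manifold, reaches the
critical exponent, and is necessary as well on the manifolds $N\setminus K$.

\subsection{Negligible boundaries and \texorpdfstring{$L^p$}{Lp}-Positivity Preservation}

A \emph{boundary curve} is a smooth unit speed curve $\gamma:(0,L]\to M$, with
$L<+\infty$, whose limit $\gamma(0^+)\in\overline M$ belongs to $\bM$. For a Borel
function $\rho:M\to[0,+\infty]$ we put
\[
\rho_\gamma(s)=\frac1s\int_s^{2s}\rho(\gamma(\sigma))\,d\sigma,\qquad
I_p(\rho,\gamma)=\int_0^{L/2}\rho_\gamma(s)^{2/p'}\,s\,ds .
\]

\begin{definition}
A set $E\subseteq\bM$ is \emph{$p$-negligible} if there is a Borel function $\rho\ge0$
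in $L^2(M)$ such that $I_p(\rho,\gamma)=+\infty$ for every boundary curve with
$\gamma(0^+)\in E$.
\end{definition}

For $p=2$ the requirement is just $\int_0^Ls\,\rho(\gamma(s))\,ds=+\infty$ for all
these curves. The definition is modeled on B. Fuglede's exceptional families of curves
\cite{Fu}. Our main result is the following.

\begin{theorem}\label{th:main}
Let $(M,g)$ be any Riemannian manifold whose Cauchy boundary is $p$-negligible. Then
\eqref{Sub} and \eqref{PP} hold on $M$.
\end{theorem}

The proof in \cite{PVV} uses a Caccioppoli inequality whose constant degenerates as
$q\downarrow2p'$. We argue instead on a single gradient line. After a global smoothing
(Section \ref{sec:approx}), the gradient flow of a subharmonic function almost expands
volumes, so integrability on $M$ passes to some trajectory. A Hardy inequality on that
trajectory concludes the proof (Section \ref{sec:lines}).

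Integration along gradient lines goes back to the Green lines of M. Brelot and
G. Choquet \cite{BC}. The idea of combining a decomposition into flow lines with a
pathwise Hardy inequality is due to Q. Gu, L. Hao, X. Huang and Y. Sun \cite{GHHS},
who applied it to Green functions and Lane--Emden inequalities on graphs. A version for
complete manifolds has been announced in \cite{Flow}. Those works concern
supersolutions and growth at infinity.

\subsection{Parabolicity, volume and removable sets}

For $1<a<+\infty$ and $1\le b<+\infty$, the Lorentz space $L^{a,b}(M)$ is defined by
\[
\|h\|_{a,b}^b=\int_0^\infty\big(t\,\vol\{|h|>t\}^{1/a}\big)^b\,\frac{dt}t<+\infty .
\]
The quantity $\|\cdot\|_{a,b}$ is equivalent to a complete norm, and $L^{a,a}=L^a$. By
a \emph{sequence of cut-offs} we mean compactly supported Lipschitz functions $\vp_k$
such that each compact set lies in $\{\vp_k=1\}$ for all large $k$. The Hausdorff
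measure of codimension $2p'$ of $E\subseteq\bM$ is
\[
\CH^{-2p'}(E)=\lim_{\delta\to0}\ \inf\sum_i r_i^{-2p'}\vol B_{2r_i}(\xi_i),
\]
the infimum being over countable covers of $E$ by open balls of $\overline M$ with
centers $\xi_i$ and radii $r_i\le\delta$.

\begin{theorem}\label{th:criteria}
Each of the following conditions implies that $\bM$ is $p$-negligible, and hence that
\eqref{Sub} and \eqref{PP} hold.
\begin{enumerate}
\item[(i)] There is a sequence of cut-offs with
$\big\|(|\nabla\vp_k|-1)_+\big\|_{2p',(2p)'}\to0$.
\item[(ii)] $\bM$ is a countable union of sets $E$, each of which satisfies either
$\CH^{-2p'}(E)<+\infty$ or
\begin{equation}\label{eq:test}
\int_0^1\frac{r^{2p-1}}{(\vol B_r(E))^{p-1}}\,dr=+\infty .
\end{equation}
\item[(iii)] $p\le2$, and there is a smooth $\phi>0$ such that $\phi^2g$ is complete
and $|\nabla\phi|\in L^{p'}(M,g)$.
\end{enumerate}
\end{theorem}

Condition (i) is strictly weaker than the hypothesis of \cite[Theorem 5.1]{PVV}; see
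Remarks \ref{rem:PVV} and \ref{rem:strict}. Condition (ii) carries the Minkowski and
Hausdorff conditions of \cite{PVV,BLV} over to arbitrary Cauchy boundaries, and allows
$\vol B_r(E)\le Cr^{2p'}\log^{p'-1}(1/r)$ for small $r$. The integrand in
\eqref{eq:test} also appears, at $r=+\infty$, in the theory of $-\Delta u\ge u^p$
\cite{GSV,GHHS,QS}. Neither (i) nor \eqref{eq:test} can be relaxed:

\begin{theorem}\label{th:sharp}
Let $n\ge2$. Each of the following classes contains an $n$-manifold carrying a positive
$L^p$ solution of $\Delta u=u$, so that \eqref{PP} fails on it.
\begin{enumerate}
\item[(i)] For any given $b>(2p)'$, the manifolds having cut-offs with
$\|\nabla\vp_k\|_{2p',b}\to0$. In particular, for $b=2p'$, the $2p'$-parabolic
manifolds.
\item[(ii)] For any given non-decreasing $\CV:(0,1]\to(0,+\infty)$ with
$\int_0^1r^{2p-1}\CV^{1-p}dr<+\infty$, the manifolds with $\vol B_r(\bM)\le\CV(r)$ for
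all $r\le1$.
\end{enumerate}
\end{theorem}

Next we characterize removable sets. Let $G_2$ be the kernel of $(1-\Delta)^{-1}$ on
$\rr^n$. The Bessel capacity of $F\subset\rr^n$ is
\[
C_{2,p'}(F)=\inf\Big\{\int f^{p'}:\ f\ge0,\ G_2*f\ge1\text{ on }F\Big\}.
\]
A closed subset of a manifold has \emph{zero $(2,p')$-capacity} if $C_{2,p'}$ vanishes
on its compact subsets in every chart.

\begin{theorem}\label{th:removable}
Let $(N,g_N)$ be complete, and let $K\subsetneq N$ be closed with $M=N\setminus K$
connected. Let $g$ be any smooth metric on $M$ with $\Lambda^{-1}g_N\le g\le\Lambda g_N$
for some constant $\Lambda$. The following are equivalent for $(M,g)$:
\begin{enumerate}
\item[(a)] $K$ has zero $(2,p')$-capacity;
\item[(b)] $\bM$ is $p$-negligible;
\item[(c)] \eqref{Sub} holds;
\item[(d)] \eqref{PP} holds;
\item[(e)] the only $L^p$ solution of $\Delta u=u$ is zero.
\end{enumerate}
\end{theorem}

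For $g=g_N$, the link between (a) and (e) is classical in $\rr^n$
\cite[Section 2.7]{AH}, and we refer to \cite{HMS} for manifolds. Here $g$ need not even
be continuous up to $K$, so that cut-offs with controlled Laplacian are not at hand.
For such coefficients J. Serrin \cite{Se} proved removability under first order
capacity conditions, with a loss in the exponent. Being necessary, condition (a)
includes all the earlier sufficient conditions on $K$. When $n>2p'$ it is satisfied by
some compact sets whose $(n-2p')$-dimensional Hausdorff measure is not $\sigma$-finite
\cite[Chapter 5]{AH}.

One may ask whether (b), (d) and (e) are equivalent on every manifold. For $p=2$, (e) is
the essential self-adjointness of $\Delta$, and \cite[Theorem 1.1]{BLV} derives (d) from
it under an additional density assumption on non-negative test functions. The answer is
negative.

\begin{theorem}\label{th:cylinder}
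There are bi-Lipschitz equivalent metrics $g_\ve$, $\ve>0$, on $\rr\times S^1$ such
that:
\begin{enumerate}
\item[(i)] for $g_1$, property \eqref{PP} fails, although zero is the only $L^p$ solution
of $\Delta u=u$;
\item[(ii)] for $g_\ve$ with $\ve<1/8$, property \eqref{PP} holds;
\item[(iii)] if $p=2$, the Laplacian of $g_1$ is essentially self-adjoint on
$C_c^\infty$, but $-\Delta+V$ is not, for some smooth $V\ge0$.
\end{enumerate}
\end{theorem}

Negligibility is a bi-Lipschitz invariant (Remark \ref{rem:bilip}). So the converse of
Theorem \ref{th:main} is false in general, and no bi-Lipschitz invariant condition can
characterize \eqref{PP} on all manifolds.

\section{Global smooth approximation of subharmonic distributions}\label{sec:approx}

We use the local approximation theorem \cite[Theorem 2.1]{PVV}: near each point, a
subharmonic distribution is the almost everywhere limit of a non-increasing sequence of
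smooth subharmonic functions. Gluing these approximations destroys subharmonicity, but
only by an error that is small in $L^1$.

\begin{lemma}\label{lem:smooth}
Let $0\le u\in L^p(M)$ satisfy $\Delta u\ge0$. Then $u\in W^{1,2}_{loc}(M)$, and there
are functions $0\le w_k\in C^\infty(M)$ with
\[
\|w_k-u\|_{L^p(M)}+\|\nabla w_k-\nabla u\|_{L^2(M)}+\|(\Delta w_k)_-\|_{L^1(M)}
\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $u_i\downarrow u$ be a local approximation near a given point. Since
$0\le u_i\le u_1$, we have $u_i\to u$ locally in $L^p$ and in $L^2$. Testing
$\Delta u_i\ge0$ with $\vp^2u_i$ gives
$\int\vp^2|\nabla u_i|^2\le4\int u_1^2|\nabla\vp|^2$. Hence $u_i\to u$ weakly in
$W^{1,2}(\Omega)$ on a smaller neighborhood $\Omega\Subset M$. By Mazur's lemma, suitable
convex combinations of the $u_i$ converge to $u$ strongly in
$W^{1,2}(\Omega)\cap L^p(\Omega)$. They are smooth, non-negative and subharmonic.

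Take a locally finite partition of unity $\eta_j\in C_c^\infty(\Omega_j)$ subordinate to
such neighborhoods. Let $z_j$ be one of the convex combinations on $\Omega_j$, and set
$w=\sum_j\eta_jz_j$. Then $w-u=\sum_j\eta_j(z_j-u)$. Since $\sum_j\nabla\eta_j=0$,
$\sum_j\Delta\eta_j=0$ and $\Delta z_j\ge0$, we also have
\[
\Delta w\ge\sum_j\Big(2g\big(\nabla\eta_j,\nabla(z_j-u)\big)+(z_j-u)\Delta\eta_j\Big)
\quad\text{a.e.}
\]
Choose $z_j$ so close to $u$ that the $j$-th terms contribute at most $2^{-j}/k$ to each
of the three norms, and call the resulting function $w_k$.
\end{proof}

\section{Gradient lines and the Liouville property}\label{sec:lines}

The first step is to select a trajectory on which two given functions are integrable.

\begin{lemma}\label{lem:line}
Let $0\le u\in L^p(M)$ be subharmonic and non-constant, and let $\rho\ge0$ be a Borel
function in $L^2(M)$. There are a function $0\le w\in C^\infty(M)$ and a non-constant
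integral curve $c:[0,T)\to M$ of $\nabla w$, maximal to the right, with $w(c(0))>0$ and
\begin{equation}\label{eq:line}
\int_0^T(w^p+\rho^2)(c(t))\,dt<+\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is non-constant and $\nabla u=0$ a.e. on $\{u=0\}$, there are
$0<\tau_1<\tau_2$ and $m>0$ such that
\[
\int_{\{\tau_1<u<\tau_2\}}|\nabla u|^2\dv>m(\tau_2-\tau_1).
\]
Along a subsequence, the functions of Lemma \ref{lem:smooth} and their gradients converge
a.e. By Fatou's lemma one of them, say $w\in L^p(M)$, satisfies the same inequality
together with $\|(\Delta w)_-\|_{L^1}<m/2$. The coarea formula then provides
$\tau\in(\tau_1,\tau_2)$ such that
\[
\nu(\Sigma)>m,\qquad\text{where}\quad\Sigma=\{w=\tau,\ \nabla w\ne0\},\quad
d\nu=|\nabla w|\,d\CH^{n-1}.
\]
Note that $\Sigma$ is a smooth hypersurface.

Let $\Phi_t$ be the local flow of $\nabla w$, and let $T(x)\le+\infty$ be the forward
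existence time. As $w$ increases strictly along the trajectories through $\Sigma$, the
map $(x,t)\mapsto\Phi_t(x)$ is injective on $\{x\in\Sigma,\ 0<t<T(x)\}$. By Liouville's
formula it pulls $\mathrm{dv}$ back to $J\,d\nu\,dt$, with
\[
J(x,t)=\exp\int_0^t\Delta w(\Phi_\sigma(x))\,d\sigma .
\]
Therefore, for every Borel function $F\ge0$,
\begin{equation}\label{eq:flow}
\int_\Sigma\int_0^{T(x)}F(\Phi_t(x))\,J(x,t)\,dt\,d\nu(x)\le\int_MF\dv .
\end{equation}
Let $D(x)$ be the inner integral for $F=(\Delta w)_-$. From $\partial_tJ=J\Delta w$ and
$J(x,0)=1$ we get $J(x,t)\ge1-D(x)$, while \eqref{eq:flow} gives
$\nu\{D>1/2\}\le m<\nu(\Sigma)$. So, for $x$ in a set of positive $\nu$-measure,
$J(x,t)\ge1/2$ for all $t<T(x)$. By \eqref{eq:flow} with $F=w^p+\rho^2$, almost every such
$x$ gives a curve $c(t)=\Phi_t(x)$ that satisfies \eqref{eq:line}.
\end{proof}

The second step is a Hardy inequality.

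\begin{lemma}\label{lem:hardy}
Let $0<L\le+\infty$, and let $U\in C^1[0,L)$ satisfy $U>0$, $U'>0$ and
$P:=\int_0^LU^p/U'<+\infty$. Then $L<+\infty$ and
\[
\int_0^L(L-\sigma)U^{p-1}\,d\sigma\le\frac{2P}{p-1}.
\]
\end{lemma}

\begin{proof}
For $l<L$ let $X=\int_0^l(l-\sigma)U^{p-1}d\sigma$. Integration by parts gives
\[
X=\frac{l^2}2U(0)^{p-1}+\frac{p-1}2\int_0^l(l-\sigma)^2U^{p-2}U'\,d\sigma .
\]
By the Cauchy--Schwarz inequality,
$X^2\le P\int_0^l(l-\sigma)^2U^{p-2}U'\le 2PX/(p-1)$. Thus
$l^2U(0)^{p-1}/2\le X\le2P/(p-1)$. Now let $l\uparrow L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\rho$ be as in the definition of negligibility for $\bM$. Suppose that \eqref{Sub}
fails, and take $w$ and $c$ from Lemma \ref{lem:line}. Since $w\ge w(c(0))>0$ along $c$,
\eqref{eq:line} forces $T<+\infty$. By maximality, $c$ is not contained in any compact
subset of $M$.

Parametrize $c$ by arc length $\sigma\in[0,L)$, and let $U(\sigma)$ be the value of $w$.
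Then $U'=|\nabla w|>0$ and $dt=d\sigma/U'$, so \eqref{eq:line} reads
\[
P=\int_0^L\frac{U^p}{U'}\,d\sigma<+\infty,\qquad
Q=\int_0^L\frac{\rho^2}{U'}\,d\sigma<+\infty .
\]
By Lemma \ref{lem:hardy}, $L$ is finite. Hence $c$ has a limit in $\overline M$, which
must lie in $\bM$. Reversing the orientation by $s=L-\sigma$, we obtain a boundary curve
$\gamma$.

Put $Y(s)=U(L-s)$ and $q(s)=\int_s^{2s}\rho(\gamma)^2/|Y'|$. For $s\le L/2$,
\[
\Big(\int_s^{2s}\rho(\gamma)\Big)^2\le q(s)\int_s^{2s}|Y'|\le q(s)\,Y(s).
\]
Since $1-2/p'=1/p-1/p'$, this gives
\[
s\,\rho_\gamma(s)^{2/p'}\le\Big(\frac{q(s)}s\Big)^{1/p'}\big(s\,Y(s)^{p-1}\big)^{1/p}.
\]
By Fubini's theorem $\int_0^{L/2}q(s)\,ds/s\le Q\log2$. H\"older's inequality and Lemma
\ref{lem:hardy} now yield
\[
I_p(\rho,\gamma)\le(Q\log2)^{1/p'}\Big(\frac{2P}{p-1}\Big)^{1/p}<+\infty ,
\]
contrary to the choice of $\rho$. So \eqref{Sub} holds, and with it \eqref{PP}.
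\end{proof}

\section{Parabolicity, volume and negligible sets}\label{sec:small}

We begin with two ways of producing negligible sets.

\begin{lemma}\label{lem:basic}
{\rm(a)} A countable union of $p$-negligible sets is $p$-negligible.

{\rm(b)} A set $E\subseteq\bM$ is $p$-negligible if there is a Borel function $f\ge0$ in
$L^{p'}(M)$ such that
\begin{equation}\label{eq:inf}
\int_0^1r\,\inf_{B_r(\xi)}f\;dr=+\infty\qquad\text{for every }\xi\in E .
\end{equation}
\end{lemma}

\begin{proof}
(a) If $\rho_j$ serves for the $j$-th set, take $\rho=\sum_j\ve_j\rho_j$, with $\ve_j>0$
and $\sum_j\ve_j\|\rho_j\|_{L^2}<+\infty$.

(b) The function $F(r)=\inf_{B_r(\xi)}f$ is finite and non-increasing, so the integral
diverges at $r=0$. If $\gamma(0^+)=\xi$, then $\gamma([s,2s])\subset B_{3s}(\xi)$. With
$\rho=f^{p'/2}$ we get $I_p(\rho,\gamma)\ge\int_0^{L/2}sF(3s)\,ds=+\infty$.
\end{proof}

\begin{remark}\label{rem:bilip}
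A bi-Lipschitz change of metric preserves $L^2(M)$ and $\bM$, and changes arc length by
a bounded factor. For small $s$, the new mean $\rho_\gamma(s)$ is thus at most
$C\sum_{|i|\le i_0}\rho_\gamma(2^is)$, computed in the old metric, with $C$ and $i_0$
fixed. If $I_p(\rho,\gamma)$ is finite for one metric, it is therefore finite for the
other on an initial piece of $\gamma$. So negligibility is a bi-Lipschitz invariant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:criteria}\,(i)]
Write $b=(2p)'$, and note that $p'(2-b)=b$. After mollification we may assume that the
$\vp_k$ are smooth. After passing to a subsequence we may assume that
\[
h=\sum_k(|\nabla\vp_k|-1)_+\in L^{2p',b}(M).
\]
Let $\gamma$ be a boundary curve and $s_0=\min(L,1)/2$. For large $k$, the function
$\vp_k\circ\gamma$ goes from $0$ to $1$ on $(0,s_0]$, whence
$\int_0^{s_0}(|\nabla\vp_k|-1)_+(\gamma)\ge1/2$. Summing in $k$ and using Fubini's theorem,
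\begin{equation}\label{eq:hinf}
\int_0^{L/2}h_\gamma(s)\,ds\ge\log2\int_0^{L/2}h(\gamma(\sigma))\,d\sigma=+\infty .
\end{equation}

\textbf{Construction of $\rho$.} For $j\ge0$ let $m_j=2^j\vol\{h>2^j\}^{1/(2p')}$, so that
$\sum_jm_j^b<+\infty$. Set
\[
\beta_j=\sup_{i\ge j}2^{(j-i)/p}\big(m_i^{b/2}+2^{-i}\big),\qquad
\psi_j=(2^j/\beta_j)^{p'} .
\]
Then $\sum_j\beta_j^2<+\infty$ and $\beta_{j+1}\le2^{1/p}\beta_j$. The latter means that
$\psi_{j+1}\ge2\psi_j$. Define $\rho=\psi_j$ on $\{2^j<h\le2^{j+1}\}$, $\rho=0$ on
$\{h\le1\}$, and $\rho=+\infty$ on the null set $\{h=+\infty\}$. We have
\[
\int_M\rho^2\dv\le\sum_j(m_j/\beta_j)^{2p'}\le\sum_jm_j^{p'(2-b)}<+\infty .
\]
Moreover, since $2^{-j}\psi_j$ is non-decreasing,
\begin{equation}\label{eq:young}
h\le2^i+2^{i+1}\rho/\psi_i\qquad\text{on $M$, for every }i\ge0 .
\end{equation}

\textbf{Divergence of $I_p$.} Fix $s\le L/2$ with $\rho_\gamma(s)<+\infty$, and let $i$ be
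the least index with $\psi_i>\rho_\gamma(s)$. Averaging \eqref{eq:young} gives
$h_\gamma(s)\le3\cdot2^i$. If $i=j+1\ge1$, then $\psi_j\le\rho_\gamma(s)$, that is,
$4^j\le\beta_j^2\rho_\gamma(s)^{2/p'}$. In this case either $2^js\le\beta_j^2$ or
$2^j\le s\,\rho_\gamma(s)^{2/p'}$. Hence, for all $s\le L/2$,
\[
h_\gamma(s)\le3+6s\,\rho_\gamma(s)^{2/p'}+6\sum_j2^j\,1_{\{s\le2^{-j}\beta_j^2\}} .
\]
Integrating, $\int_0^{L/2}h_\gamma\le3L/2+6I_p(\rho,\gamma)+6\sum_j\beta_j^2$. By
\eqref{eq:hinf}, $I_p(\rho,\gamma)=+\infty$.
\end{proof}

\begin{remark}\label{rem:PVV}
Suppose that $M$ has finitely many ends $E_j$, each $q_j$-parabolic with $q_j>2p'$. Then
there are cut-offs with $\|\nabla\vp_k\|_{L^{q_j}(E_j)}\to0$ for all $j$. For finite $q_j$,
Chebyshev's inequality gives
\[
\vol\big(E_j\cap\{|\nabla\vp_k|>1+t\}\big)\le o(1)\,(1+t)^{-q_j}
\]
uniformly in $t>0$. For $q_j=+\infty$ these sets are eventually empty. Since $q_j>2p'$,
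condition (i) follows.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:criteria}\,(ii)]
By Lemma \ref{lem:basic} it suffices to verify \eqref{eq:inf} for a single non-empty set
$E$ of either kind.

Assume \eqref{eq:test}. Let $r_k=2^{-k}$ and $\CV_k=\vol B_{r_k}(E)$, keeping only those
$k\ge1$ for which $\CV_k$ is finite. By monotonicity of the volume, \eqref{eq:test} says that
the sequence $a_k=r_k^2\CV_k^{-1/p'}$ is not in $\ell^p$. So there is a non-negative sequence
$(b_k)\in\ell^{p'}$ with $\sum_ka_kb_k=+\infty$. The function
\[
f=\sup_k\,b_k\CV_k^{-1/p'}1_{B_{r_k}(E)}
\]
satisfies $\int f^{p'}\le\sum_kb_k^{p'}$. For $\xi\in E$ we have
$\int_{r_k/2}^{r_k}r\inf_{B_r(\xi)}f\,dr\ge\frac38a_kb_k$, and \eqref{eq:inf} follows.

Assume now $\CH^{-2p'}(E)<+\infty$. For each $j\ge1$ choose a cover with radii $r_i\le1/j$
and $\sum_ir_i^{-2p'}\vol B_{2r_i}(\xi_i)\le C$, and let
$f_j=\sup_ir_i^{-2}1_{B_{2r_i}(\xi_i)}$. If $\xi\in E$ lies in the $i$-th ball, then
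$B_{r_i}(\xi)\subset B_{2r_i}(\xi_i)$. Therefore
\begin{equation}\label{eq:half}
\int_0^1r\inf_{B_r(\xi)}f_j\,dr\ge\frac12\qquad\text{for all }\xi\in E .
\end{equation}
Moreover $\int f_j^{p'}\le C$ and $\vol\{f_j\ne0\}\le Cj^{-2p'}$, so $f_j\to0$ weakly in
$L^{p'}$. By Mazur's lemma there are convex combinations $F_m$ of the $f_j$ with
$\|F_m\|_{L^{p'}}\le2^{-m}$. The infimum is superadditive, so each $F_m$ satisfies
\eqref{eq:half}, and $f=\sum_mF_m$ satisfies \eqref{eq:inf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criteria}\,(iii)]
A boundary curve has infinite length for the complete metric $\phi^2g$. Hence
\[
+\infty=\int_0^{L/2}\phi(\gamma(s))\,ds\le\frac L2\,\phi(\gamma(L/2))
+\int_0^{L/2}\sigma\,|\nabla\phi|(\gamma(\sigma))\,d\sigma .
\]
Take $\rho=|\nabla\phi|^{p'/2}\in L^2(M)$. As $p'\ge2$, Jensen's inequality gives
\[
I_p(\rho,\gamma)\ge\int_0^{L/2}\!\int_s^{2s}|\nabla\phi|(\gamma(\sigma))\,d\sigma\,ds
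\ge\frac12\int_0^{L/2}\sigma\,|\nabla\phi|(\gamma(\sigma))\,d\sigma=+\infty .\qedhere
\]
\end{proof}

We turn to Theorem \ref{th:removable}. The following facts can be found in
\cite[Sections 1.2, 2.3 and 2.5]{AH}. The kernel $G_2$ is positive, decays exponentially, and
near the origin is comparable to $|x|^{2-n}$, or to $\log(1/|x|)$ if $n=2$. The capacity
$C_{2,p'}$ is countably subadditive. If $F$ is compact and $C_{2,p'}(F)=0$, then
$G_2*f_0=+\infty$ on $F$ for some $0\le f_0\in L^{p'}(\rr^n)$. If instead $C_{2,p'}(F)>0$,
then $G_2*\mu\in L^p(\rr^n)$ for some probability measure $\mu$ on $F$.

\begin{proof}[Proof of Theorem \ref{th:removable}, first part]
The implication (b)$\Rightarrow$(c)$\Rightarrow$(d) is Theorem \ref{th:main}, and
(d)$\Rightarrow$(e) follows by applying \eqref{PP} to $\pm u$. We prove (a)$\Rightarrow$(b).

Since $N$ is complete, the inclusion $M\subset N$ extends to a Lipschitz map
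$\pi:\overline M\to N$, and $\pi(\bM)\subseteq K$. By Lemma \ref{lem:basic}(a) it is enough to
treat $E=\bM\cap\pi^{-1}(F)$, where $F\subseteq K$ is compact and contained in a chart. We work
in this chart and take $f_0$ as above. Let $f$ be the uncentered Hardy--Littlewood maximal
function of $f_0$ on a relatively compact neighborhood of $F$, and zero elsewhere. Then
$f\in L^{p'}(M)$.

Let $\xi\in E$ and $z=\pi(\xi)$. There are $C,\delta>0$ such that, for $r<\delta$, the set
$B_{r/C}(\xi)$ is contained in the Euclidean ball $\{|x-z|<r\}$, and on this ball $f$ is at least
the mean of $f_0$ over it. Thus
\[
\int_0^\delta r\inf_{B_{r/C}(\xi)}f\,dr\ge
c\int_{|y-z|<\delta}f_0(y)\int_{|y-z|}^\delta r^{1-n}\,dr\,dy\ge
c'\int_{|y-z|<\delta/2}G_2(z-y)f_0(y)\,dy .
\]
The last integral is infinite, because $G_2*f_0(z)=+\infty$ and $G_2\in L^p(\{|x|\ge\delta/2\})$.
Lemma \ref{lem:basic}(b) applies.
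\end{proof}

\section{Boundaries of large size}\label{sec:large}

The remaining implication of Theorem \ref{th:removable} follows the usual construction by
potentials, as in \cite[Section 6]{PVV}.

\begin{proof}[Proof of Theorem \ref{th:removable}, {\rm(e)$\Rightarrow$(a)}]
Suppose that (a) fails. Then there are a coordinate ball $B$, relatively compact in a larger one,
a compact set $F\subset K\cap B$, and a probability measure $\mu$ on $F$ with
$G_2*\mu\in L^p(\rr^n)$.

Extend $g$ to a measurable metric $\tilde g$ on $N$ by setting $\tilde g=g_N$ on $K$. In charts,
$\Delta_{\tilde g}$ is a symmetric, locally uniformly elliptic operator in divergence form, so the
theory of \cite{LSW,St} applies. Let $R(x,y)>0$ be the minimal Green kernel of
$1-\Delta_{\tilde g}$ on $N$. If $N$ is non-compact, this is the increasing limit of the Dirichlet
kernels of an exhaustion. The kernel is continuous off the diagonal, $R(\cdot,y)$ solves
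$\Delta_{\tilde g}R=R$ away from $y$, and $\int_NR(x,y)\dv(x)\le1$.

Let $C_0$ be the maximum of $R$ on $\partial B\times F$, and let $G_B$ be the Dirichlet Green
function of $-\Delta_{\tilde g}$ on $B$. For $y\in F$, the maximum principle, applied along the
exhaustion, gives
\[
R(x,y)\le C_0\quad\text{for }x\notin B,\qquad
R(x,y)\le C_0+G_B(x,y)\quad\text{for }x\in B .
\]
By \cite[Theorem 7.1]{LSW}, the Green functions of two such operators on a ball are comparable on
compact subsets. Comparing with the Euclidean Laplacian on a larger ball, we get
$G_B(x,y)\le CG_2(x-y)$.

Consequently $u=\int R(\cdot,y)\,d\mu(y)$ is positive and integrable, is bounded outside $B$, and is
at most $C_0+CG_2*\mu$ in $B$. So $u\in L^p(M)$. Since $F\cap M=\emptyset$, we have $\Delta u=u$ on
$M$, and (e) fails.
\end{proof}

The examples for Theorem \ref{th:sharp} are rotationally symmetric. Let $A>0$ be smooth on $(0,1]$,
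with $A(0^+)=0$. Give $(0,1]\times S^{n-1}$ the metric $dr^2+A(r)^{2/(n-1)}g_S$, where $g_S$ is round
of unit volume, and close it smoothly at $r=1$ with a rotationally symmetric ball. The resulting
manifold $M_A$ has a one-point Cauchy boundary, and $\vol B_r(\partial_cM_A)=\int_0^rA$ for $r\le1$.

\begin{lemma}\label{lem:model}
Let $u_0(r)=\int_r^1A^{-1}$. If $\int_0^1u_0^pA\,dr<+\infty$, then $M_A$ carries a positive $L^p$
solution of $\Delta u=u$.
\end{lemma}

\begin{proof}
Solve $\Delta u=u$ on the ball with boundary value $1$. The solution is positive and radial, and we
continue it to $r\in(0,1]$ by the equation $(Au')'=Au$. The flux $F=-Au'$ is positive at $r=1$, and
$F(r)=F(1)+\int_r^1uA$. Hence $u$ and $F$ both increase as $r$ decreases, and $u\le1+Fu_0$. It
follows that $F(r)\le C+\int_r^1Fu_0A$. Since $u_0A$ is integrable, $F$ is bounded by Gronwall's
lemma. So $u\le C(1+u_0)$, which is in $L^p$.
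\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) Let $\ell(r)=\log(e/r)$ and $A=r^{2p'-1}\ell^\beta$. Then $u_0\le Cr/A$, so that
$u_0^pA\le Cr^{-1}\ell^{-\beta(p-1)}$. Thus Lemma \ref{lem:model} applies if $\beta>p'-1$.

Let $h=1/(r\ell)$ for $r<1$, and $h=0$ on the ball. At $r=2^{-k}$, the product
$h(r)\big(\int_0^rA\big)^{1/(2p')}$ is comparable to $k^{\beta/(2p')-1}$. Hence $h\in L^{2p',b}$ as
soon as
\begin{equation}\label{eq:beta}
b\Big(1-\frac\beta{2p'}\Big)>1 .
\end{equation}
Since $\int_0h\,dr=+\infty$, there are radial cut-offs $\vp_k$ that go from $0$ to $1$ with derivative
$h/k$ on an interval $[a_k,1/k]$, $a_k>0$. Under \eqref{eq:beta} they satisfy
$\|\nabla\vp_k\|_{2p',b}\to0$. At $\beta=p'-1$ the bracket in \eqref{eq:beta} equals $1/(2p)'$. So, for
$b>(2p)'$, we can choose $\beta>p'-1$ satisfying \eqref{eq:beta}.

(ii) Put $\eta(t)=t^{2p}\CV(t)^{1-p}$ and
\[
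\zeta(r)=C\int_0^1\frac{2rt}{r^2+t^2}\,\eta(t)\,\frac{dt}t .
\]
Then $\zeta$ is smooth and positive, $|r\zeta'|\le\zeta$, and $\int_0^1\zeta\,dr/r<+\infty$. Since
$\eta(t)\ge4^{-p}\eta(r)$ for $t\in[r/2,r]$, we can fix $C$ so that $\zeta\ge\eta$ on $(0,1]$. Let
$A=r^{2p'-1}\zeta^{1-p'}$. We have $rA'/A\ge p'>1$. Therefore $A(0^+)=0$ and
\[
\int_0^rA\le rA(r)=\Big(\frac{r^{2p}}{\zeta(r)}\Big)^{1/(p-1)}\le\CV(r),\qquad
u_0(r)\le\frac{r}{(p'-1)A(r)} .
\]
The second bound gives $u_0^pA\le C\zeta/r$, and Lemma \ref{lem:model} applies.
\end{proof}

\begin{remark}\label{rem:strict}
For $0\le\beta<p'-1$, inequality \eqref{eq:beta} holds with $b=(2p)'$. So the manifold of part (i)
satisfies Theorem \ref{th:criteria}(i). It is not $q$-parabolic for any $q>2p'$, because
$\int_0A^{-1/(q-1)}dr<+\infty$ for finite $q>2p'$, and it is incomplete.
\end{remark}

\section{Essential self-adjointness of Schr\"odinger operators}\label{sec:esa}

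Kato's argument \cite{Ka,BMS} turns Theorem \ref{th:main} into a spectral statement.

\begin{corollary}
Suppose that $\bM$ is $p$-negligible and $0\le V\in L^{p'}_{loc}(M)$. Then
$(1-\Delta+V)C_c^\infty(M)$ is dense in $L^{p'}(M)$.

In particular, $-\Delta+V$ is essentially self-adjoint on $C_c^\infty(M)$ for every
$0\le V\in L^2_{loc}(M)$ if $\int_0^1r^3/\vol B_r(\bM)\,dr=+\infty$, or if there is a complete metric
$\phi^2g$ with $\int_M|\nabla\phi|^2\dv<+\infty$.
\end{corollary}

\begin{proof}
If a real $u\in L^p(M)$ annihilates the range, then $\Delta u=(1+V)u\in L^1_{loc}$. Hence
$\Delta|u|\ge|u|$, and $u=0$ by Theorem \ref{th:main}. For $p=2$ this density is equivalent to essential
self-adjointness, and Theorem \ref{th:criteria} gives the last assertion.
\end{proof}

Theorem \ref{th:cylinder} shows that the conclusion for all $V$ cannot be deduced from the case $V=0$.

\begin{proof}[Proof of Theorem \ref{th:cylinder}]
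Use coordinates $x\in\rr$ and $\theta\in[-\pi,\pi]$. Let $\chi\ge0$ be a smooth function on $S^1$ that
vanishes exactly on $\{|\theta|\le\pi/2\}$, and set
\[
\omega=\chi(\theta)+(\cosh x)^{-3p},\qquad g_\ve=\omega\,(dx^2+\ve^2d\theta^2).
\]
The volume measure is $\ve\omega\,dx\,d\theta$, and the Laplacian is $\omega^{-1}D_\ve$, where
$D_\ve=\partial_x^2+\ve^{-2}\partial_\theta^2$.

The function $u=e^{2x}(\cos\theta)_+$ is in $L^p$. It satisfies $D_1u\ge3u\ge\omega u$, because
$\omega\le1$ on its support. Thus \eqref{PP} fails for $g_1$.

\textbf{A limit of translates.} Fix $\ve>0$, and suppose that $0\le u\in L^p$ is a non-zero solution of
$D_\ve u\ge\omega u$. It is subharmonic for a flat metric, and we take its upper semicontinuous
representative. Let $m(x)=\max_\theta u(x,\theta)$. This function is unbounded. Otherwise
$\int u\,d\theta$ would be bounded and convex in $x$, hence constant, and this forces $\omega u=0$. On the
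other hand, the mean value inequality and $\omega\ge e^{-3p|x|}$ give $m(x)\le Ce^{3|x|}$.

Choose $y_k$ with $m(y_k)\to+\infty$, and let $x_k$ maximize $m(x)e^{-4|x-y_k|}$. Then
$m(x_k)\to+\infty$, $|x_k|\to+\infty$, and
\[
u_k(x,\theta):=\frac{u(x+x_k,\theta)}{m(x_k)}\le e^{4|x|} .
\]
A subsequence converges weakly in $L^p_{loc}$ to some $H$ with $D_\ve H\ge0$ and $0\le H\le e^{4|x|}$.
Since $\max_\theta u_k(0,\theta)=1$, the mean value inequality bounds $\int_{\{|x|\le1\}}u_k$ from below, so
$H\ne0$. Finally $\int\chi u_k^p\,dx\,d\theta\le Cm(x_k)^{-p}\to0$, whence
\begin{equation}\label{eq:vanish}
H=0\quad\text{a.e. on }\{|\theta|>\pi/2\}.
\end{equation}

\textbf{Proof of (i).} Suppose that $0\ne w\in L^p$ solves $D_1w=\omega w$, and apply the above to $u=|w|$.
By elliptic estimates, a subsequence of $w(\cdot+x_k,\cdot)/m(x_k)$ converges locally uniformly to a solution
$W$ of $D_1W=\chi W$ with $|W|=H$. By \eqref{eq:vanish}, $\chi W=0$. So $W$ is harmonic and vanishes on an open
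set. Then $W=0$, contradicting $H\ne0$.

\textbf{Proof of (ii).} If \eqref{PP} fails for $g_\ve$, we obtain $H$ as above. Let
$y(x)=\int_{-\pi}^\pi H(x,\theta)\cos(\theta/2)\,d\theta$. Since $H$ vanishes near $\theta=\pm\pi$, testing
$D_\ve H\ge0$ gives $y''\ge\lambda^2y$, where $\lambda=1/(2\ve)>4$. As $0\le y\le Ce^{4|x|}$, the maximum
principle yields $y\le\delta\cosh(\lambda x)$ for every $\delta>0$. Hence $y=0$ and $H=0$, again a
contradiction.

\textbf{Proof of (iii).} Let $p=2$ and $\ve=1$. The Laplacian is essentially self-adjoint by (i). Put
\[
\phi=\cosh(2x)\cos\theta,\qquad F(t)=\log(1+e^t),\qquad w=F(\phi)>0 .
\]
With norms taken in the flat metric, $|d\phi|^2\ge\sinh^2(2x)$ and
\[
D_1w=F''(\phi)\,|d\phi|^2+3\phi F'(\phi).
\]
This is non-negative where $\phi\ge0$. Where $\phi<0$ we have $F''(\phi)\ge F'(\phi)/2$, so it is non-negative
if $|x|\ge2$. Hence the smooth function $\Delta w/w$ is bounded below, and $V=\Delta w/w+C\ge0$ for some
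constant $C$.

On $\{|\theta|\le\pi/2\}$ we have $w\le1+\cosh2x$ and $\omega=(\cosh x)^{-6}$. Elsewhere
$w\le e^{-\cosh(2x)|\cos\theta|}$ and $\omega$ is bounded. Thus $w\in L^2$. Since $(-\Delta+V)w=Cw$, the
function $w$ lies in the domain of the adjoint of $(-\Delta+V)|_{C_c^\infty}$. However, by conformal invariance
of the Dirichlet integral,
\[
\int_M|\nabla w|^2\dv\ge\frac14\int_{\{\phi\ge0\}}\sinh^2(2x)\,dx\,d\theta=+\infty .
\]
As $V\ge0$, every function in the domain of the closure has finite Dirichlet integral. So the closure and the
adjoint are different.
\end{proof}

\end{document}
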